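\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\tK{\widetilde K}
\def\tZ{\widetilde Z}
\def\cK{\mathcal K}
\def\cH{\mathcal H}
\def\ot{\otimes}
\def\sm{\mathsf m}
\def\TW{\mathrm{TW}_{\mathrm{GUE}}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[Fluctuations in one-sided ballistic deposition]{GUE fluctuations in one-sided ballistic deposition up to distance $t^{1-\eta}$ from the axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the height of one-sided ballistic deposition at time $t$ above column $k$, centered by the limit shape, has GUE Tracy--Widom fluctuations whenever $k\to\infty$ and $k\le t^{1-\eta}$ for some $\eta>0$. Such a limit was previously known for $k=o(t^{3/7}(\log t)^{-6/7})$. We also extend the wandering exponent $2/3$ of geodesics to every sublinear power of $t$. The proof compares the model with Brownian last passage percolation in distribution rather than pathwise, by an induction on scales in which two centering parameters are adjusted at each step.
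\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In ballistic deposition, unit blocks rain down on the sites of a lattice and attach to the pile where they first touch it, from above or from the side. The model goes back to Vold's study of sedimentation \cite{Vold}. It is a standard example of a growth process that should belong to the KPZ universality class and has no known exact solution. Its height satisfies a law of large numbers \cite{Sep,Pen}. In one space dimension, the KPZ prediction is that the height fluctuates on the scale $t^{1/3}$, with a Tracy--Widom limit, and that optimal paths wander on the scale $t^{2/3}$. For the usual two-sided model the variance is only known to lie between $c\log t$, by Penrose \cite{Pen}, and $Ct$, by recent work of Sudijono \cite{Sud}. See \cite{Cha} for a synchronous variant.

Groisman, Ram\'irez, Saglietti and Zaninovich \cite{GRSZ} studied the version in which blocks stick on one side only. They proved that the height at time $t$ above column $k\to\infty$ has GUE Tracy--Widom fluctuations if $k=o(t^{3/7}(\log t)^{-6/7})$, and they obtained the wandering exponent $2/3$ when $k$ is a power of $t$ with exponent less than $9/31$. Their method is a strong approximation by Brownian last passage percolation (LPP). It was introduced for lattice LPP by Bodineau and Martin \cite{BM} and Baik and Suidan \cite{BS}, and has since been applied to the directed landscape limit \cite{MZ} and to random walks in random environment \cite{GRSZ2}. It makes an error of order at least one in each column, whereas the fluctuations have size $t^{1/2}k^{-1/6}$, so it stops at $k=t^{3/7}$. To our knowledge this exponent has not been improved, either for ballistic deposition or for LPP with general weights. In this paper we replace it, for one-sided ballistic deposition, by any exponent less than $1$.

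We first recall the model. Let $(Q^{(i)})_{i\in\N}$ be independent Poisson processes of rate one, whose points we call marks. Given $G:\N\to[-\infty,\infty)$, set $h_G(0,\cdot)=G$ and $h_G(\cdot,0)=-\infty$. The height of column $k$ changes only at the marks $t$ of $Q^{(k)}$, where
\[
h_G(t,k)=1+\max\{h_G(t^-,k-1),\,h_G(t^-,k)\}.
\]
The flat initial condition is $F\equiv0$, and the seed $S$ equals $0$ at column $1$ and $-\infty$ elsewhere. As in \cite{GRSZ}, $\mathcal I$ is the set of all $G$ with $S\le G\le F$.

A \emph{path} to $(t,k)$ consists of a first column $j\le k$ and times $0=t_{j-1}\le t_j\le\dots\le t_k=t$. It occupies column $i$ during $(t_{i-1},t_i]$ and collects the marks of $Q^{(i)}$ in that interval. It is \emph{admissible} if it collects at least one mark in each column $i>j$. Unfolding the recursion gives the representation used, with time reversed, in \cite{GRSZ}:
\begin{equation}\label{eq:rep}
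h_G(t,k)=\max_{\text{admissible paths}}\big\{G(j)+\text{number of marks collected}\big\}.
\end{equation}
The \emph{limit shape} is
\[
g(x):=\lim_{t\to\infty}t^{-1}\,\E\, h_F(t,\lfloor xt\rfloor),\qquad x>0.
\]
The limit exists by superadditivity; see Section~\ref{sec:concl}.

\subsection{Longitudinal fluctuations} Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\eta>0$ and $G\in\mathcal I$, and let $\alpha:\R_{\ge0}\to\N$ satisfy $\alpha(t)\to\infty$ and $\alpha(t)\le t^{1-\eta}$ for large $t$. Put
\[
\chi_t:=\frac{h_G(t,\alpha(t))-t\,g(\alpha(t)/t)}{t^{1/2}\,\alpha(t)^{-1/6}}.
\]
\begin{enumerate}
\item[i.] As $t\to\infty$, $\chi_t$ converges in distribution to the GUE Tracy--Widom law $\TW$.
\item[ii.] If also $\alpha(t)\ge t^{1/5}$, then $\P(|\chi_t|>t^\kappa)=O(t^{-D})$ for all $\kappa,D>0$.
\end{enumerate}
\end{theorem}

The centering in \cite[Theorem~1.1]{GRSZ} is $t+2\sqrt{t\alpha(t)}$. In the range of that theorem both limits hold, so the two centerings agree up to $o(t^{1/2}\alpha(t)^{-1/6})$. We do not obtain a formula for $g$, and we do not treat the case where $t/\alpha(t)$ is bounded or grows more slowly than every power of $t$.

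\subsection{Transversal fluctuations} A \emph{geodesic} is a path attaining the maximum in \eqref{eq:rep}. We write $\pi(u)$ for the column that a path $\pi$ occupies at time $u$.

\begin{theorem}\label{thm:trans}
Let $\eta>0$ and $G\in\mathcal I$, and let $k=\alpha(t)$ satisfy $t^{1/5}\le k\le t^{1-\eta}$ for large $t$.
\begin{enumerate}
\item[i.] If $\gamma>2/3$, then with probability tending to one every geodesic $\pi$ to $(t,k)$ satisfies $|\pi(u)-ku/t|\le k^\gamma$ for all $u\in(0,t]$.
\item[ii.] If $\gamma<2/3$ and $v\in(0,1)$, then
\[
\limsup_{t\to\infty}\P\big(|\pi(vt)-vk|\le k^\gamma\text{ for some geodesic $\pi$ to }(t,k)\big)<1.
\]
\end{enumerate}
\end{theorem}

Together with \cite[Theorem~1.3]{GRSZ}, this gives the wandering exponent $2/3$ for $k=\lfloor t^c\rfloor$ and every $c\in(0,1)$.

Several ideas in the proofs come from earlier work. Lindeberg's replacement method was applied to thin LPP by Suidan \cite{Sui} and to polymers by Ransford \cite{Ran}. Quastel and Sarkar \cite{QS} proposed comparing the transition probabilities of a non-solvable model with those of a solvable one. Adjusting the centering in the course of a comparison is familiar from renormalization and from sparse random matrices \cite{LS}. We also use comparison with stationary profiles \cite{CP}, with a different profile on each side of a point as in \cite{BBS}, and we treat general initial data through nonintersecting Brownian motions as in \cite{DOV,SV}.

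\medskip\noindent\textbf{Organization of the paper.} Section~\ref{sec:outline} states a comparison theorem and the results on which its proof rests. Section~\ref{sec:prel} contains the preliminary estimates. Section~\ref{sec:long} proves the comparison theorem and Theorem~\ref{thm:main}, and Section~\ref{sec:transproof} proves Theorem~\ref{thm:trans}.

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

\subsection{Notation} Everything depends on a parameter $\eps\to0$, which will be $\sqrt{k/t}$. A quantity is \emph{polynomial} if it is $O(\eps^{-D})$ for some $D$, \emph{subpolynomial} if it is $O(\eps^{-\kappa})$ for every $\kappa>0$, and \emph{negligible} if it is $O(\eps^D)$ for every $D$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. The letter $\Lambda$ denotes a deterministic subpolynomial factor that may change from line to line.

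Following \cite{EKY}, we write $X\prec Y$ if $X\le\Lambda Y$ w.o.p., and $X=O_\prec(Y)$ if $|X|\prec Y$. By a diagonal argument, $X\prec Y$ holds as soon as $X\le\eps^{-\kappa}Y$ w.o.p.\ for each fixed $\kappa>0$. We write $X\ll Y$ if $X=O(\eps^cY)$ for some $c>0$. All numbers of columns and all intervals $J$ are polynomial. They, and all other data, may depend arbitrarily on $\eps$. Taking the worst case for each $\eps$ shows that our estimates are uniform, so we may discard polynomially many exceptional events.

Extend the $Q^{(i)}$ to $\R$, and let $B^{(i)}$ be independent two-sided standard Brownian motions. A path that leaves column $i$ at time $\eps^{-2}(y+i)$ is said to leave it at \emph{position} $y$. Let $\mathcal N^{(i)}(x,y)$ be the number of marks of $Q^{(i)}$ in $(\eps^{-2}(x+i-1),\eps^{-2}(y+i)]$. For small parameters $a,b$ define the kernels
\begin{align*}
K^{(i)}(x,y)&=B^{(i)}(y+i)-B^{(i)}(x+i-1)-(y-x)-2,\\
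\tK^{(i)}(x,y)&=\eps\,\mathcal N^{(i)}(x,y)-\eps^{-1}(y-x+1)-(1+b)(y-x)-2-a.
\end{align*}
Both are set to $-\infty$ if $y<x-1$, and $\tK^{(i)}(x,y)$ is also set to $-\infty$ if $\mathcal N^{(i)}(x,y)=0$.

Kernels are multiplied by the rule $(K\ot K')(x,z)=\sup_y[K(x,y)+K'(y,z)]$. We write $K_n$ and $\tK_n$ for the products over $n$ consecutive columns, and call $n$ their length. Different factors of a product are always independent. A \emph{profile} is a locally bounded above Borel function $A:\R\to[-\infty,\infty)$, not identically $-\infty$. It is \emph{supported} in $J$ if it equals $-\infty$ off $J$, and $A|_J$ is obtained by setting it to $-\infty$ there. The profiles $A\ot K$ and $K\ot A'$ and the number $A\ot K\ot A'$ are defined by the same rule. We call $A$ an \emph{$n$-profile} if it is supported in $[-\Lambda n^{2/3},\Lambda n^{2/3}]$.

Both kernels decrease linearly in $y-x$ beyond a polynomial distance, so the suprema below can w.o.p.\ be restricted to polynomial intervals. Their laws are invariant under translations. They are also invariant under $(x,y)\mapsto(-y,-x)$, apart from an immaterial convention about endpoints of intervals. Thus each statement about $A\ot K$ has a mirror image about $K\ot A'$, which we use without comment.

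Fix a constant $D_0$ much larger than the exponent $\nu$ in Theorem~\ref{thm:comp}. A \emph{test function} is a $1$-Lipschitz $f$ with $\int|f'|\le\eps^{-D_0}$. For random variables in $[-\infty,\infty)$ let
\[
d(X,Y)=\sup_f|\E f(X)-\E f(Y)|=\sup_f\Big|\int f'(u)\big(\P(X\le u)-\P(Y\le u)\big)\,du\Big|.
\]
This is the Wasserstein distance, truncated so that events of negligible probability have a negligible effect.

\subsection{The comparison theorem} Consider the following two properties of $\tK$.

\smallskip
\noindent$(\mathrm T_n)$ For every subpolynomial $R$, simultaneously for all $x\in[0,1]$,
\begin{align*}
\tK_\ell(x,y)+Rn^{-1/3}|y-x|&\prec n^{1/3}&&\text{for all $y$ and all $\ell\le n$},\\
-\tK_n(x,y)&\prec n^{1/3}&&\text{for all $y$ with $|y-x|\le Rn^{2/3}$}.
\end{align*}
$(\mathrm C_n(\delta'))$ For all $n$-profiles $A,A'$,
\[
d(A\ot\tK_n\ot A',\,A\ot K_n\ot A')\prec\delta' n^{1/3}.
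\]
By translation invariance, $(\mathrm T_n)$ extends to all polynomial $x$. Put $\delta=\eps^{1/2}$. We say that $\cH(\nu)$ holds if there are $a,b$ with $|a|,|b|\ll\delta$ such that $(\mathrm T_n)$ and $(\mathrm C_n(\delta))$ hold for all $\eps^{-1/4}\le n\le\eps^{-\nu}$.

\begin{theorem}\label{thm:comp}
$\cH(\nu)$ holds for every $\nu\ge1/3$.
\end{theorem}

The proof is an induction on $\nu$. Strong approximation is used only to start it.

\begin{proposition}\label{prop:base}
$\cH(1/3)$ holds with $a=b=0$.
\end{proposition}

From now on $\nu\ge1/3$ and
\[
\mu=10^{-6},\qquad M=\eps^{-1/1000}.
\]
To pass from length $s$ to a larger length $n$, we cut the columns into $n/s$ blocks and switch them from $\tK_s$ to $K_s$ one at a time. If each switch costs $\delta s^{1/3}$, the total is too large by a factor $(n/s)^{2/3}$. We recover this factor by expanding the effect of one block in powers of $(s/n)^{1/3}$. The first two terms are cancelled by the choice of $a$ and $b$.

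\begin{proposition}\label{prop:block}
Assume $\cH(\nu)$ and let $s=\lfloor\eps^{-\nu}\rfloor$. The parameters $a,b$ in $\cH(\nu)$ can be chosen so that the following also holds. Let $\omega=\eps^\kappa$ with $\kappa>0$ small and fixed, let $\omega^{-404}s\le n\le\eps^{-\mu}s$, and let $j+s+j'=n$ with $j,j'\ge\omega n$. Then for all $n$-profiles $A_0,A_0'$,
\[
d\big(A_0\ot K_j\ot\tK_s\ot K_{j'}\ot A_0',\ A_0\ot K_n\ot A_0'\big)\prec\omega^{-404}\,\delta\, s\,n^{-2/3}.
\]
\end{proposition}

Here the block has Brownian columns on both sides, while in the replacement scheme one side still contains deposition columns. Two more results deal with this. The first shows that a profile grown through such columns is uniformly close to a Brownian LPP profile. A \emph{hybrid} is a product of \emph{pieces}, each of the form $K_m$ or $\tK_m$.

\begin{proposition}\label{prop:hyb}
Assume $\cH(\nu)$. Let $\frac12\eps^{-1/3}\le n\le\eps^{-\nu-\mu}$ and $\ell=\lfloor n/M\rfloor$, and let $\cK$ be a hybrid of length $n'\le n$ whose pieces have length at least $2\ell$.
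\begin{enumerate}
\item[i.] For subpolynomial $R$, $\cK(x,y)+Rn^{-1/3}|y-x|\prec n^{1/3}$ simultaneously for all $x\in[0,1]$ and all $y$.
\item[ii.] Let $n'\ge\eps^{5\mu}n$, let $A$ be an $n$-profile, and let $J=[-\Lambda n^{2/3},\Lambda n^{2/3}]$. The functions $\widetilde X=A\ot\cK$ and $X=A\ot K_{n'}$ on $J$ can be coupled so that $\sup_J|\widetilde X-X|\le\Lambda\ell^{1/3}$ with probability at least $1-M^{-1}$. Moreover, if $X$ lies w.o.p.\ in a given set of functions on $J$, then the uniform distance from $\widetilde X$ to this set is $\prec\ell^{1/3}$.
\item[iii.] $(\mathrm T_n)$ holds.
\end{enumerate}
\end{proposition}

The second shows that a short stretch of Brownian columns turns uniform closeness into closeness in total variation. An error in total variation multiplies the cost $\delta s^{1/3}$ of a block, instead of being added to it.

\begin{lemma}\label{lem:tv}
Let $n\gg1$, let $\Delta\ll1$ with $1/\Delta$ polynomial, and let $J=[-Rn^{2/3},Rn^{2/3}]$ with $1\le R\le\min\{\Delta^{-1/100},n^{1/10}\}$. Let $A_1,A_2$ be supported in $J$, with $A_1-\Delta n^{1/3}\le A_2\le A_1+\Delta n^{1/3}$. Then, for small $\eps$, the laws of $(A_1\ot K_n)|_J$ and $(A_2\ot K_n)|_J$ are within $\Delta^{1/100}$ in total variation.
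\end{lemma}

\section{Preliminaries for the proof of Theorem~\ref{thm:main}}\label{sec:prel}

\subsection{Brownian last passage percolation} We use three groups of known facts.

\step{\textup{(B1)} One-point estimates.} The variable $K_n(x,y)+2n+(y-x)$ has the law of $\sqrt{n+y-x}\,\lambda_n$, where $\lambda_n$ is the largest eigenvalue of an $n\times n$ GUE matrix \cite{Bar}. The variable $n^{1/6}(\lambda_n-2\sqrt n)$ converges to $\TW$ \cite{TW}, and its absolute value exceeds $u$ with probability at most $Ce^{-cu^{3/2}}$ \cite{LR}. Take a union bound over a fine grid and use the Brownian modulus of continuity. For a given $0<\theta\le1/10$ we obtain, simultaneously for all polynomial $x$,
\begin{equation}\label{eq:B1}
\begin{aligned}
K_\ell(x,y)+\theta|y-x|&\prec\theta^2n+\theta^{-1}&&\text{for all $y$ and all $\ell\le n$},\\
-K_n(x,y)-(y-x)^2/(2n)&\prec n^{1/3}&&\text{for }|y-x|\le n/2.
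\end{aligned}
\end{equation}
In particular, $K$ satisfies $(\mathrm T_n)$ for all $n\gg1$.

\step{\textup{(B2)} The Brownian queue \cite{OY1}.} A \emph{line} of drift $c$ is the kernel $B(y)-B(x)$, $y\ge x$, where $B$ is a Brownian motion of drift $c$. For a profile $X$ put
\[
V(y)=\sup_{x\le y}[X(x)+B(y)-B(x)],\qquad q=V-X,\qquad \widehat B=B-q.
\]
For continuous $X$, the function $V-B$ is nondecreasing and grows only where the \emph{queue} $q$ vanishes. Suppose that $X$ is an independent two-sided Brownian motion of drift $c'>c$. Then the increments of $V$ and $\widehat B$ are those of independent Brownian motions of drifts $c'$ and $c$. The variable $q(y)$ is exponential of rate $c'-c$ and independent of the increments of $V$ on $(-\infty,y]$. Finally, $-X(x)=\sup_{y\ge x}[\widehat B(y)-\widehat B(x)-V(y)]$.

We record three consequences. First, independent lines commute in law, because the lines $X,B$ have the same product as the lines $\widehat B,V$. To check this on $[x,y]$, distinguish whether or not $q$ vanishes there. Second, if $X^+-X$ is nondecreasing and both profiles pass through the same line, then $V^+-V$ is nondecreasing and $q^+\le q$. Third, $K^{(i)}$ is a shifted line of drift $-1$. So if $A$ is a Brownian motion of drift $\theta>-1$ with $A(0)=0$, then $V=A\ot K_n$ has Brownian increments of drift $\theta$, and
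\begin{equation}\label{eq:stat}
\E V(0)=\frac{n\theta^2}{1+\theta},\qquad -A=\widehat K_n\ot(-V),
\end{equation}
where $\widehat K_n$ is a copy of $K_n$ independent of the increments of $V$.

\step{\textup{(B3)} Nonintersecting Brownian motions.} From $n$ independent Brownian motions on $[0,\infty)$ one can construct $n$ nonintersecting Brownian motions $W_1>\dots>W_n$ \cite{OY2}, in such a way that last passage values across all $n$ lines, from $W_n$ to $W_1$, equal the original ones \cite[Proposition~4.1]{DOV}. Given everything else, the top $m$ lines on an interval are independent Brownian bridges conditioned to keep the ensemble ordered. This is the Gibbs property \cite{CH}. For fixed $l$, all $z>0$ and $0<\sigma\le 2un^{-1/3}$,
\[
\P\big(|W_l(u+\sigma)-W_l(u)-\sigma\sqrt{n/u}|>z\sqrt\sigma\big)\le C_le^{-c_lz^{3/2}};
\]
see \cite[Section~4]{DV} and \cite{Ham}.

\medskip
Let $n^{-1/3}\le\vartheta\ll1$. We say that $(A_0,J)$ has \emph{slope $\vartheta$} if either $A_0$ is supported in $J$ and $|J|\prec\vartheta n$, or $A_0$ is $\vartheta$-Lipschitz on $\R$.

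\begin{lemma}\label{lem:sand}
Let $(A_0,J)$ have slope $\vartheta$ and put $X=A_0\ot K_n$. Let $X^\pm$ be obtained by passing Brownian motions of drifts $\pm\theta$ through the same $K_n$, where $\Lambda\vartheta\le\theta\ll1$ and $\Lambda$ is large enough. Then w.o.p.\ $X^+-X$ and $X-X^-$ are nondecreasing on $J$. In particular, simultaneously for $y,y'\in J$,
\begin{equation}\label{eq:mod}
|X(y)-X(y')|\prec1+|y-y'|^{1/2}+\vartheta|y-y'|.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:B1}, the supremum defining $X(y)$, $y\in J$, can w.o.p.\ be restricted to $|x-y|\le\theta n/10$. In the supremum defining $X^+(y)$, the point $x=y+\theta n$ gains at least $\theta^2n/3$ over the value of the initial Brownian motion at $y$, and all points $x\le y+\theta n/4$ gain less. So for $y<y'\le y+1$ the maximizer $x'$ for $X^+(y)$ lies to the right of every $x$ relevant to $X(y')$. Exchanging the ends of two crossing paths gives
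\[
K_n(x,y')-K_n(x,y)\le K_n(x',y')-K_n(x',y).
\]
Hence $X(y')-X(y)\le X^+(y')-X^+(y)$. The argument for $X^-$ is the same, and \eqref{eq:mod} follows because $X^\pm$ have Brownian increments.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tv}} Divide positions by $n^{2/3}$ and heights by $n^{1/3}$. Then $J=[-R,R]$ and Brownian motions remain standard. Apply (B3) from the time corresponding to the initial position $-R$, subtract the linear term in $K$, and parametrize the lines $W_l$ by the final position. Let $X_l(y)$ be the supremum over $x$ of $A_1(x)$ plus the passage value from the initial position $x$ on $W_n$ to $y$ on $W_l$. Then $X_1=A_1\ot K_n$ up to a constant. For $y\ge-R-1$, $X_l$ is $W_l$ reflected off $X_{l+1}$. That is, $X_l\ge X_{l+1}$, and $X_l-W_l$ is nondecreasing and grows only when $X_l=X_{l+1}$.

Fix $m$ with $\E\lambda_m\ge23$. Divide $[-R-1,R]$ into grid intervals of equal length $\tau\asymp\Delta^{1/3}$. By (B3), the oscillation of $W_1,\dots,W_{m+1}$ on subintervals of $[-R-2,R+3]$ of length $\sigma\in[\tau,1]$ is $\prec\sqrt\sigma+R\sigma$.

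Let $\varphi=(\varphi_1,\dots,\varphi_m)$ vanish outside $(-R-2,R+2)$ and have a bounded derivative which, given the lower lines, is adapted to the top $m$ lines. The Gibbs property on $[-R-2,R+3]$ and Girsanov's theorem give, for every nonnegative function $\Psi$ of the lines up to $R+2$,
\begin{equation}\label{eq:gir}
\E\Psi(W)\ge\E\Big[\Psi(W+\varphi)\,e^{-\int\varphi'\cdot dW-\frac12\int|\varphi'|^2};\ W+\varphi\text{ is ordered}\Big].
\end{equation}

\step{Step 1: the top lines are separated.} Let $\zeta=\tau^{1/10}$. Take $\varphi_l=(m+1-l)\zeta$ on $[-R-1,R+1]$, interpolated linearly to zero over the adjacent unit intervals. This shift preserves the order, and the exponent in \eqref{eq:gir} is $O_\prec(R\zeta)$. Therefore, with probability at least $1-\Lambda R\zeta$,
\begin{equation}\label{eq:sep}
W_l-W_{l+1}\ge\zeta\quad\text{on }[-R-1,R+1]\text{ for all }l\le m.
\end{equation}

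\step{Step 2: the top $m$ particles are never all close.} Fix a grid point $y$. Let $\sigma_i=4^i\tau^{3/4}$ for $1\le i\le p=\lfloor\frac14\log_4(1/\tau)\rfloor$, so that $\sigma_i\le\tau^{1/2}$. Use the Gibbs property on $[y,y+\tau^{1/4}]$, for boundary data compatible with \eqref{eq:sep} and the oscillation bound. Since $\tau^{1/8}\ll\zeta$, the top $m$ lines are independent bridges up to a negligible error. On $[y,y+\tau^{1/2}]$ we can thus write them as independent Brownian motions plus linear functions of slope $O_\prec(\tau^{-1/8})$. Let $D(\sigma)$ be the last passage value across these $m$ Brownian motions on $[y,y+\sigma]$.

If $X_1(y)-X_m(y)\le\tau^{3/8}$, then $X_1(y+\sigma_i)-X_1(y)\ge D(\sigma_i)-2\sqrt{\sigma_i}$ for all $i$. By Lemma~\ref{lem:sand}, it follows that
\[
\sum_{i\le p}\frac{X^+(y+\sigma_i)-X^+(y)}{\sqrt{\sigma_i}}\ \ge\ \sum_{i\le p}\frac{D(\sigma_i)}{\sqrt{\sigma_i}}-2p,
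\]
where $X^+$ is a Brownian motion of drift $\prec R$. The left sum has mean at most $p$, and the right sum has mean at least $23p$. Each is a Lipschitz function of white noise with squared constant at most $\sum_{i,i'}2^{-|i-i'|}\le3p$. By Gaussian concentration the inequality has probability at most $2e^{-50p/3}\le\tau^2$. So, outside a further event of probability $O(R\tau)$, we have $X_1-X_m>\tau^{3/8}$ at all grid points.

If $X_l-X_{l+1}\le2\Delta$ somewhere in $[y-m\tau,y]$, then the reflection rule and the oscillation bound give $X_l(y)-X_{l+1}(y)\prec\sqrt\tau$. This cannot happen for all $l<m$. Consequently,
\begin{equation}\label{eq:depth}
\text{on any $m$ consecutive grid intervals, some $l<m$ has $X_l-X_{l+1}>2\Delta$ throughout.}
\end{equation}

\step{Step 3: steering one profile onto the other.} Let $\widehat X_l$ be defined like $X_l$, from $A_2$ and the lines $W+\varphi$, and put $D_l=\widehat X_l-X_l$. Define $\varphi_m,\dots,\varphi_1$ in this order, starting from zero at $-R-1$. In each grid interval, let $\varphi_l'=-(\Delta/\tau)\operatorname{sign}D_l$ until $D_l$ first vanishes, and $\varphi_l'=0$ afterwards. On $[R,R+1]$ bring $\varphi$ linearly back to zero.

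We have $|D_{m+1}|\le\Delta$ throughout, and $|D_l(-R-1)|\le\Delta$. While $D_l>\max\{D_{l+1},0\}$, we have $\widehat X_l>\widehat X_{l+1}$ and $\varphi_l'\le0$, so $D_l$ cannot increase. Together with the symmetric statement, this gives $|D_l|\le\Delta$ on $[-R-1,R]$ for all $l\le m$.

Suppose that on a run of grid intervals either $D_{l+1}=0$ or $X_l-X_{l+1}>2\Delta$. Then reflection cannot increase $|D_l|$, so $D_l$ reaches zero in the first interval and stays there. Start from the index $l$ in \eqref{eq:depth} and move up one line per interval. We obtain $D_1=0$ on the last of the $m$ intervals. Thus \eqref{eq:depth} implies $\widehat X_1=X_1$ on $J$.

Finally, $|\varphi|=O(R\Delta/\tau)\ll\zeta$, so $W+\varphi$ is ordered on the event \eqref{eq:sep}. In each grid interval, $\int\varphi_l'\,dW_l$ is $\pm\Delta/\tau$ times a single increment of $W_l$. Hence the exponent in \eqref{eq:gir} is $O_\prec(R^2\Delta^{1/3})$. For every measurable set $E$ of functions on $J$, \eqref{eq:gir} now yields
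\[
\P(A_2\ot K_n\in E)\ge\P(A_1\ot K_n\in E)-\Lambda\big(R\Delta^{1/30}+R^2\Delta^{1/3}\big).
\]
The last term is at most $\Delta^{1/100}$ for small $\eps$.\qed

\subsection{Near maximizers} A profile $A$ is \emph{$s$-regular} on $J$ if
\[
|A(x)-A(x')|\prec s^{1/3}+s^{-1/3}|x-x'|\quad\text{simultaneously for all }x,x'\in J.
\]
A function is \emph{$s$-sparse} if, for each subpolynomial $\Lambda$, the set where it is within $\Lambda s^{1/3}$ of its supremum can be covered by $\prec1$ intervals of length $s^{2/3}$.

Kernels act locally on regular profiles. Let $A$ be supported in $J$ and $s$-regular there, and assume $(\mathrm T_s)$. For every large enough subpolynomial $w$, w.o.p.\ and for all $y\in J$,
\begin{equation}\label{eq:loc}
\begin{gathered}
|(A\ot\tK_s)(y)-A(y)|\le\tfrac12ws^{1/3},\text{ and the supremum can be restricted}\\
\text{to paths all of whose positions are within $\tfrac13ws^{2/3}$ of $y$.}
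\end{gathered}
\end{equation}
To see this, split a path at any of its positions and apply the upper bound in $(\mathrm T_s)$ to both parts, with $R$ twice the regularity constant. Then compare with $A(y)+\tK_s(y,y)$. The same holds for $K_s$.

\begin{lemma}\label{lem:sparse}
Let $(A_0,J)$ have slope $\vartheta$, let $X=A_0\ot K_n$, and let $1\ll s\ll\vartheta^{-3}$. Then $X$ is $s$-regular on $J$, and $X+A'$ is $s$-sparse for every deterministic profile $A'$ supported in $J$.
\end{lemma}

\begin{proof}
Regularity follows from \eqref{eq:mod}. Fix a small $\kappa>0$ and put $\ell=\lceil\eps^{-\kappa}s\rceil$ and $\rho=\eps^{\kappa/6}\ell^{1/3}\gg s^{1/3}$. Write $X=X_-\ot K_\ell$. By \eqref{eq:B1} and \eqref{eq:mod}, we may restrict $X_-$ to an interval containing $J$ on which it is $\ell$-regular. Condition on $X_-$.

Cut $J$ into intervals of length $\ell^{2/3}$. Let $m_i$ be the supremum of $X+A'$ on the $i$th one, computed with paths restricted as in \eqref{eq:loc}, and ignore those $i$ with $m_i=-\infty$. The indices split into subpolynomially many classes, within each of which the $m_i$ are independent.

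Apply Lemma~\ref{lem:tv} to the relevant part of $X_-$ and to the same profile raised by $\rho$. It shows that $\P(u-\rho<m_i\le u)\ll1$, uniformly in $u$. Since $m_i$ is a convex function of Gaussian noise, Ehrhard's inequality \cite{Ehr} says that $u\mapsto\Phi^{-1}(\P(m_i\le u))$ is concave, where $\Phi$ is the standard normal distribution function. Its increment over a step $\rho$ is $\ll1$ at the median, and hence everywhere to the right of the median. It follows that, up to a negligible error,
\[
\P(m_i>u-\rho)\le3\,\P(m_i>u)\qquad\text{for all }u.
\]
Consider a class with more than $\log^2\eps$ members. Let $u$ be the smallest level at which the sum of $\P(m_i>u)$ over the class is at most $\log^2\eps$. By independence, w.o.p.\ some $m_i$ is at least $u$, and only $O(\log^2\eps)$ of them exceed $u-\rho$. So the set where $X+A'$ is within $\rho/2$ of its supremum is covered by $\prec1$ intervals of length $\ell^{2/3}$. As $\kappa$ is arbitrary, the lemma follows.
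\end{proof}

\subsection{Decomposition into clusters}\label{sec:clusters} Property $(\mathrm C_s)$ concerns profiles with short support. We now extend it to long intervals. In this subsection we use \emph{$s$-units}: positions are divided by $s^{2/3}$ and heights by $s^{1/3}$.

Let $A,A'$ be deterministic profiles supported in $J$, with $A$ regular on $J$, and let $w$ be as in \eqref{eq:loc}. For $E\subset J$ put
\[
Z_E(u)=\P(A\ot K_s\ot A'|_E\le u),
\]
where paths are restricted as in \eqref{eq:loc}. Define $\tZ_E$ in the same way from $\tK_s$. These functions depend on $A$ only within distance $w/3$ of $E$, and they factorize over sets at distance at least $w$ from each other.

The intervals $[iw,(i+1)w)$ are called \emph{cells}. A cell is \emph{active} at level $u$ if the supremum of $A+A'$ on it is at least $u-w$. By \eqref{eq:loc}, removing inactive cells from $E$ changes $Z_E(u)$ and $\tZ_E(u)$ negligibly. A \emph{cluster} is a maximal interval of active cells. For an interval of cells $I$ put
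\[
\phi_I(u)=\big(\tZ_I(u)-Z_I(u)\big)\,\mathbf 1\big\{I\text{ is a cluster at level }u\text{ and }\textstyle\sup_I(A+A')\le u+w\big\}.
\]
This depends only on $A$ and $A'$ on $I$ and its two neighboring cells, and it vanishes for $u$ outside an interval of length $2w$. If $(\mathrm C_s(\delta'))$ holds with $\delta'\ge\delta$, then by translation invariance
\begin{equation}\label{eq:phi}
\int|\phi_I(u)|\,du\prec\delta'\qquad\text{whenever }|I|\prec1.
\end{equation}

\begin{lemma}\label{lem:cluster}
Assume $(\mathrm T_s)$ and $(\mathrm C_s(\delta'))$ with $\delta'\ge\delta$, and suppose that $A+A'$ is $s$-sparse. Then, in $s$-units,
\[
d(A\ot\tK_s\ot A',\,A\ot K_s\ot A')\prec\delta'.
\]
If $\delta'=\delta$, then for every test function $f$ and large enough $\Lambda$,
\begin{equation}\label{eq:lin}
\E f(A\ot K_s\ot A')-\E f(A\ot\tK_s\ot A')=\sum_{|I|\le\Lambda}\int f'\,\phi_I\,Z_{J\setminus I}\,du+O_\prec(\delta\eps^{1/400}).
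\end{equation}
\end{lemma}

\begin{proof}
Up to a negligible error, the left side of \eqref{eq:lin} is $\int f'(\tZ_J-Z_J)\,du$. For $u<\sup(A+A')-w$, the quantities $Z_J$, $\tZ_J$ and $\phi_IZ_{J\setminus I}$ are negligible. By sparsity, only subpolynomially many cells are active at any of the remaining levels. So only subpolynomially many intervals occur as clusters, and each has subpolynomial length. At these levels $Z_J$ and $\tZ_J$ are, up to a negligible error, the products of $Z_I$ and $\tZ_I$ over the clusters. Thus $|\tZ_J-Z_J|\le\sum_I|\phi_I|$, and the first claim follows from \eqref{eq:phi}.

In the same way,
\[
\Big|\tZ_J-Z_J-\sum_I\phi_IZ_{J\setminus I}\Big|\le\sum_{I\ne I'}|\phi_I\phi_{I'}|.
\]
By Lemma~\ref{lem:tv}, $Z_I$ increases by $O(\delta^{1/200})$ over any interval of length $\delta^{1/2}$. Since $\tZ_I$ is monotone, $(\mathrm C_s(\delta))$ then gives $\sup_u|\tZ_I-Z_I|\prec\delta^{1/200}=\eps^{1/400}$. Combined with \eqref{eq:phi}, this proves \eqref{eq:lin}.
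\end{proof}

\section{Longitudinal fluctuations: proof of Theorem~\ref{thm:main}}\label{sec:long}

\subsection{Proof of Proposition~\ref{prop:base}} By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, in the form given in \cite[Section~2]{GRSZ}, we can couple the columns so that
\[
|\eps Q^{(i)}(\eps^{-2}x)-\eps^{-1}x-B^{(i)}(x)|\prec\eps
\]
on any given polynomial range. Hence $\tK_\ell\le K_\ell+\Lambda\eps\ell$ w.o.p.

For the other direction let $|y-x|\le n/2$ and $\lambda=\eps^2\log^2\eps$. Take an optimal path for $K_n(x,y)$. Replace each jump time $z_i$ by $(1-\lambda)z_i+\lambda\bar z_i$, where the $\bar z_i$ are equally spaced between the same endpoints. The new path spends time at least $\lambda/2$ in each column, so w.o.p.\ it collects a mark in each. Every jump time has moved by at most $2\lambda n$, so the Brownian weight has changed by $O_\prec(\eps n^{3/2})$. Therefore
\[
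|\tK_n(x,y)-K_n(x,y)|\prec\eps n^{3/2}\le\delta\qquad\text{for }n\le\eps^{-1/3}.
\]
This gives $(\mathrm C_n(\delta))$ and, with \eqref{eq:B1}, also $(\mathrm T_n)$.\qed

\subsection{Proof of Proposition~\ref{prop:block}} We work in $s$-units, except in Step~3. Put $N=\eps^{-\mu}$. Fix subpolynomial $w$ and $r_0\in w\N$, as large as the applications of Lemma~\ref{lem:cluster} below require. We write $\sum^0$ for the sum over intervals of cells $I=[0,iw)$ of length at most $r_0/2$.

\step{Step 1: one cluster between Brownian profiles.} For $|\vartheta|\ll1$, let $\mathbf Q^\vartheta$ be the following $\sigma$-finite measure. The profiles $A,A'$ are independent two-sided Brownian motions from $0$, of drifts $\vartheta$ and $-\vartheta$. The kernel $K_s$ is independent of them, and the level $u$ has Lebesgue measure as its law. Put
\[
V=A\ot K_s,\qquad Y=u-V-A',\qquad U=V-A'.
\]
By (B2), $Y$ is a driftless Brownian motion of variance $2$ with $Y(0)$ distributed according to Lebesgue measure. The increments of $U$ form an independent Brownian motion of variance $2$ and drift $2\vartheta$. Up to a negligible error, $Z_E(u)$ is the conditional probability of $\{Y\ge0\text{ on }E\}$ given $(A,A',u)$.

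Call a function of $(A,A',u)$ \emph{invariant} if it is unchanged by $(A,A',u)\mapsto(A+c,A'+c',u+c+c')$. The functions $\phi_I$ and $Z_E$ are invariant. By \eqref{eq:stat} and \eqref{eq:loc}, the value of $A-V$ at a point is w.o.p.\ determined by the increments of $V$ and the lines of $\widehat K_s$ within distance $w/2$. Hence, up to a negligible error:
\begin{equation}\label{eq:local}
\begin{gathered}
\text{an invariant function of $(A|_E,A'|_E,u)$ is a function of $Y$, of $U$ modulo}\\
\text{constants, and of the lines of $\widehat K_s$, all within distance $w/2$ of $E$.}
\end{gathered}
\end{equation}
Here $\widehat K_s$ is independent of $Y$ and of the increments of $U$, and its law does not depend on $\vartheta$.

For $r\ge r_0$, let $\sm_r^\vartheta$ be the image of the signed measure
\[
\sum\nolimits^0\phi_I\,\mathbf 1\{Y\ge0\text{ on }[-r,r]\setminus I\}\,d\mathbf Q^\vartheta
\]
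under the map $(y_-,y_+,z)=(Y(-r),Y(r),U(r)-U(-r))$. By \eqref{eq:phi}, $\sm^0_{r_0}$ has total variation $\prec\delta$. Apart from a negligible Gaussian tail, it is carried by a ball of subpolynomial radius. Define
\[
c_0=\int y_-y_+\,d\sm_{r_0}^0,\qquad c_1=\int y_-y_+z\,d\sm_{r_0}^0,
\]
so that $|c_0|,|c_1|\prec\delta$. By \eqref{eq:local} and Girsanov's theorem for $U$, we have $\sm^\vartheta_{r_0}=e^{\vartheta z-2r_0\vartheta^2}\sm^0_{r_0}$ up to a negligible error. Therefore
\begin{equation}\label{eq:coef}
\int y_-y_+\,d\sm^\vartheta_{r_0}=c_0+c_1\vartheta+O_\prec(\delta\vartheta^2),\qquad
\int y_-y_+z\,d\sm^\vartheta_{r_0}=c_1+O_\prec(\delta|\vartheta|).
\end{equation}

By \eqref{eq:local} and the Markov property, $\sm_r^\vartheta$ is obtained from $\sm_{r_0}^\vartheta$ by running three independent Brownian motions of variance $2$. The first two run for time $r-r_0$ and are killed at zero. The third is free and runs for time $2(r-r_0)$. Let $r\ge2r_0$. The killed heat kernel is odd in its starting point $y$, so in total variation it equals $y\beta_r+O(y^3r^{-3/2})$, where $\beta_r$ is a measure of mass $(\pi(r-r_0))^{-1/2}$. The free kernel started from $z$ equals $\gamma_r+z\gamma_r'+O(z^2/r)$, with $\|\gamma_r\|=1$ and $\|\gamma'_r\|=O(r^{-1/2})$. Multiplying these expansions and using \eqref{eq:coef}, we get
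\begin{equation}\label{eq:wall0}
\|\sm_r^\vartheta\|\prec r^{-1}\big(|c_0|+|c_1|r^{-1/2}+\delta r^{-1}\big)\qquad\text{for }2r_0\le r\le\vartheta^{-2}.
\end{equation}

\step{Step 2: the choice of $a$ and $b$.} For the same Brownian motions $A,A'$, let $\Gamma(\vartheta)$ be the expectation of
\[
A|_{[-N^2,2N^2]}\ot K_s\ot A'|_{[0,N^2]},
\]
truncated at $\pm N^3$. Define $\widetilde\Gamma(\vartheta)$ in the same way from $\tK_s$. The increments of $V+A'$ have a law that does not depend on $\vartheta$. So by \eqref{eq:stat}, up to a negligible error,
\begin{equation}\label{eq:Gamma}
\Gamma(\vartheta)=\Gamma(0)+\vartheta^2/(1+s^{-1/3}\vartheta).
\end{equation}

The profile $A$ is regular. The sum $A+A'$ is sparse, because after each visit to a band of width $\Lambda$ a Brownian motion has a fixed chance of rising above the band within time $\Lambda^2$. So \eqref{eq:lin} applies. A cell within distance $4r_0$ of an end of $[0,N^2]$ comes within $\Lambda$ of the maximum with probability $\prec1/N$. Such cells therefore contribute $O_\prec(\delta/N)$. By Step~1, the clusters starting at any other point $x\in w\Z$ contribute
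\[
\int P_{x-r_0}(y_-)\,P_{N^2-x-r_0}(y_+)\,d\sm^\vartheta_{r_0},
\]
where $P_x(y)=y(\pi x)^{-1/2}+O(y^3x^{-3/2})$ is the survival probability of the killed motion. Sum over $x$, using $\int_0^1(x(1-x))^{-1/2}dx=\pi$ and \eqref{eq:coef}. Since $\eps^{1/400}\le1/N$, we obtain
\begin{equation}\label{eq:test}
\Gamma(\vartheta)-\widetilde\Gamma(\vartheta)=(c_0+c_1\vartheta)/w+O_\prec(\delta/N)\qquad\text{for }|\vartheta|\le2N^{-1/2}.
\end{equation}

Now add $a's^{-2/3}$ to $a$ and $b's^{-1/3}$ to $b$, where $a'=-c_0/w$ and $b'=c_1/(2w)$. In the original units this changes $\tK_m(x,y)$ by $O_\prec(\delta s^{-2/3}m+\delta s^{-1/3}|y-x|)$. So $(\mathrm T_m)$ and $(\mathrm C_m(\delta))$ persist for $\eps^{-1/4}\le m\le s$, and still $|a|,|b|\ll\delta$.

In $s$-units, $\tK_s(x,y)$ decreases by $a'+b'(y-x)$. The linear term can be moved into $A$ and $A'$, so $\widetilde\Gamma(\vartheta)$ becomes $\widetilde\Gamma(\vartheta+b')-a'$. By \eqref{eq:Gamma} and \eqref{eq:test}, this equals $\Gamma(\vartheta)+O_\prec(\delta/N)$ for $|\vartheta|\le N^{-1/2}$. This property does not refer to $w$ or $r_0$.

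We keep the new parameters from now on. Apply \eqref{eq:test} to them at $\vartheta=0$ and $\vartheta=N^{-1/2}$. For any large enough subpolynomial $w$ and $r_0$, the new coefficients satisfy $|c_0|\prec\delta/N$ and $|c_1|\prec\delta N^{-1/2}$. Hence \eqref{eq:wall0} becomes
\begin{equation}\label{eq:wall}
\|\sm_r^\vartheta\|\prec\delta r^{-2}\qquad\text{for }2r_0\le r\le\min\{N,\vartheta^{-2}\}.
\end{equation}

\step{Step 3: inserting lines of small drift.} The profiles on the two sides of the block are not Brownian. To make them exactly Brownian on suitable intervals, we insert extra lines. In this step we use the original units.

Let $\theta=\omega^{-101}n^{-1/3}$, and let $L$ be the product of two independent lines of drift $-\theta$. Then $L(x,x)=0$ and $L(x,y)+\theta(y-x)/2\prec1/\theta$. Fix an integer $m$. For $0\le i,i'\le m$ consider
\begin{equation}\label{eq:AA}
A=A_0\ot K_j\ot L^{\ot i},\qquad A'=L^{\ot i'}\ot K_{j'}\ot A_0'.
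\end{equation}
By \eqref{eq:B1} and $(\mathrm T_s)$, we can choose $J=[-\Lambda n^{2/3},\Lambda n^{2/3}]$ such that, w.o.p., restricting $A$ and $A'$ to $J$ changes neither $A\ot K_s\ot A'$ nor $A\ot\tK_s\ot A'$. We can also ensure that $A+A'$ comes within $n^{1/3}$ of its maximum only in the middle half of $J$. Let $\mathcal L_i$ be the law of $A|_J$. We claim that
\begin{equation}\label{eq:extrap}
\Big\|\sum_{i=0}^m(-1)^i\binom mi\mathcal L_i\Big\|=O(\omega^m).
\end{equation}

Cut $K_j$ into $m$ stages $K'\ot K''$, with all $2m$ lengths comparable. Since lines commute in law, inserting $L$ in the middle of any $i$ of the stages gives the law $\mathcal L_i$. By \eqref{eq:B1}, up to a negligible error we may restrict the profile after every factor to a larger interval $J'$ of length $\prec n^{2/3}$.

Consider one stage with an arbitrary input supported in $J'$. The profile after $K'$ satisfies \eqref{eq:mod} with $\vartheta=\omega^{-1}n^{-1/3}\ll\theta$. So $L$ changes it by $O_\prec(1/\theta)$, and $1/\theta\ll\omega^{100}(\omega n)^{1/3}$. Apply Lemma~\ref{lem:tv} to $K''$, with $\Delta=\omega^{100}$ and $R\prec\omega^{-2/3}$. It shows that the transition kernels of the stage with and without $L$ differ by $O(\omega)$ in total variation, uniformly in the input. The alternating sum in \eqref{eq:extrap} is the composition of these $m$ differences, which proves the claim.

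Test functions have polynomial oscillation. Taking $m$ large and using \eqref{eq:extrap} on both sides of the block, we see that it suffices to prove the bound of the proposition for the profiles \eqref{eq:AA} with $i,i'\ge1$.

\step{Step 4: comparison with stationary queues.} Return to $s$-units, in which $\theta=\omega^{-101}(s/n)^{1/3}\ll1$ and $\theta^{-2}\le N$. By commuting the extra lines to the front, we see that Lemmas~\ref{lem:sand} and~\ref{lem:sparse} apply to $A$ and $A'$. So \eqref{eq:lin} holds w.o.p. Fix a test function $f$ and a cell in the middle half of $J$, and translate its left end to $0$. Put
\[
\mathcal X=\sum\nolimits^0\int f'\,\phi_I\,Z_{J\setminus I}\,du.
\]
There are $\prec(n/s)^{2/3}$ cells, and $\theta^4(n/s)^{2/3}=\omega^{-404}(s/n)^{2/3}\ge\eps^{1/400}$. It therefore remains to show that
\begin{equation}\label{eq:goal}
|\E\mathcal X|\prec\delta\theta^4.
\end{equation}
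We know that $|\mathcal X|\prec\delta$, and that w.o.p.\ $\mathcal X$ is negligible unless
\begin{equation}\label{eq:nearmax}
(A+A')(0)\ge\sup\nolimits_J(A+A')-\Lambda.
\end{equation}

Let $L$ now denote the last copy used in $A$, let $B$ be its last line, and let $q$ be the queue at that line. Then $A-B$ is nondecreasing, it is constant where $q>0$, and
\begin{equation}\label{eq:push}
A(y)\ge A(x)-q(x)+L(x,y)\qquad\text{for }y\ge x.
\end{equation}
Replace $A_0$ by a Brownian motion of drift $\theta$, keeping all the lines, and call the resulting profile and queue $A^+$ and $q^+$. Each extra line acts w.o.p.\ within distance $\Lambda\theta^{-2}\ll|J|$. So by Lemma~\ref{lem:sand} and (B2), w.o.p.\ $A^+-A$ is nondecreasing on $J$ and $q^+\le q$ there.

The mirror images of these objects for $A'$ are a Brownian motion $B'$ of drift $\theta$, a queue $q'$, and a stationary profile $A^*$ of drift $-\theta$. Here $A'-B'$ is nonincreasing and is constant where $q'>0$, and $A'-A^*$ is nondecreasing on $J$.

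Consider the radii $r=4r_0,8r_0,\dots$, up to the last one $r_{\max}\le\theta^{-2}$. By \eqref{eq:mod} there is a subpolynomial $\lambda$ such that, w.o.p.\ and for each of these radii, $A,A',q,q'$ oscillate by less than $\lambda\sqrt r$ on $[-4r,4r]$. Call $r$ \emph{free} if
\[
q(-2r)\ge\lambda\sqrt r\quad\text{and}\quad q'(2r)\ge\lambda\sqrt r.
\]
Let $\mathcal G_r$ be generated by all the randomness in these profiles except the increments of $B$ and $B'$ on $[-2r,2r]$. The event $\Omega_r$ that $r$ is the largest free radius belongs to $\mathcal G_r$.

Suppose that \eqref{eq:nearmax} holds and that $r$ or $2r$ is not free, say because of $q$. Then $q\prec\sqrt r$ on $[-4r,4r]$. By the monotonicity relations and \eqref{eq:push}, the following three variables are then w.o.p.\ at most $\Lambda\sqrt r$:
\begin{gather*}
q^+(-2r),\qquad \sup_{y\le-2r}\big[(A^++B')(y)-(A^++B')(-2r)\big],\\
\sup_{y\ge2r}\big[L(2r,y)+A^*(y)-A^*(2r)\big].
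\end{gather*}
We have used that the two suprema are w.o.p.\ attained within distance $\Lambda\theta^{-2}$, and hence inside $J$.

These variables are $\mathcal G_r$-measurable. By (B2), the first two are independent exponentials of rate $2\theta$. The third uses increments disjoint from theirs. It is the total length of two stationary queues in tandem, so it is the sum of two more independent exponentials of rate $2\theta$. Let $\mathcal E_r\in\mathcal G_r$ be the event that all three variables are at most $\Lambda\sqrt r$, or that their mirror images are. Then
\begin{equation}\label{eq:four}
\P(\mathcal E_r)\prec(\theta\sqrt r)^4=\theta^4r^2.
\end{equation}

The event that no radius is free therefore contributes $O_\prec(\delta\theta^4)$ to $\E\mathcal X$. For $r<r_{\max}$, we may replace $\Omega_r$ by $\Omega_r\cap\mathcal E_r$ in $\E[\mathcal X;\Omega_r]$. For $r=r_{\max}$ we have $\P(\Omega_r)\le1\prec\theta^4r^2$. There are logarithmically many radii. So \eqref{eq:goal} will follow from \eqref{eq:four} once we show that
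\begin{equation}\label{eq:cond}
|\E[\mathcal X\mid\mathcal G_r]|\prec\delta r^{-2}\qquad\text{on }\Omega_r.
\end{equation}

\step{Step 5: proof of \eqref{eq:cond}.} On $\Omega_r$ both queues are w.o.p.\ positive on $[-2r,2r]$. So we may replace $A$ and $A'$ on that interval by
\[
A(-2r)+B-B(-2r)\qquad\text{and}\qquad A'(2r)+B'-B'(2r).
\]
The values $A(-2r)$ and $A'(2r)$ are $\mathcal G_r$-measurable. Outside the interval, $A$ and $A'$ are determined by $\mathcal G_r$ and by their total increments across it. Given $\mathcal G_r$, the increments on $[-2r,2r]$, together with $du$, have the same law as under $\mathbf Q^{-\theta}$.

Suppose first that the two cells adjacent to $[-r,r)$ are inactive. Then, up to a negligible error,
\[
Z_{J\setminus I}=Z_{[-r,r]\setminus I}\;Z_{J\setminus[-r-w,r+w]}.
\]
Let $\Psi$ be the product of the last factor, of $f'(u)$, and of the indicator that the two cells are inactive. Given $\mathcal G_r$, we may regard $\Psi$ as an invariant function of $u$ and of $A,A'$ on $\{r\le|y|\le2r\}$: first shift $A(-2r)$ and $A'(2r)$ to their known values, and then evaluate. This case thus contributes
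\[
\mathbf Q^{-\theta}\Big[\sum\nolimits^0\phi_I\,\mathbf 1\{Y\ge0\text{ on }[-r,r]\setminus I\}\,\Psi\Big],\qquad|\Psi|\le1.
\]
By \eqref{eq:local}, $\Psi$ and the constraint on $\{r/2\le|y|\le r\}$ depend only on $Y$, on $U$ modulo constants, and on $\widehat K_s$, all outside $(-r/2,r/2)$. By the Markov property, the expression is the integral against $\sm^{-\theta}_{r/2}$ of a function bounded by one. By \eqref{eq:wall} it is $O_\prec(\delta r^{-2})$.

Suppose next that one of the two cells is active. Then $Y\prec1$ at $r$ or at $-r$. Bound $Z_{J\setminus I}$ by $Z_{[-r,r]\setminus I}$, and $\phi_I$ by its absolute value. A Brownian motion started below $\Lambda$ stays positive for time $r-r_0$ with probability $\prec r^{-1/2}$. It does so and also ends below $\Lambda$ with probability $\prec r^{-3/2}$. By \eqref{eq:phi}, this case also contributes $O_\prec(\delta r^{-2})$. This proves \eqref{eq:cond} and the proposition.\qed

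\subsection{Proof of Proposition~\ref{prop:hyb}} In Steps 1 and 2 we only need the pieces of $\cK$ to have length at least $\ell$.

\step{Step 1: finitely many passage values.} Let $A$ be an $n$-profile, and let $\psi_1,\dots,\psi_p$ be $\ell^{-1/3}$-Lipschitz functions, with $p\le M$. Put
\[
\widetilde H_i=A\ot\cK\ot K_\ell\ot\psi_i,\qquad H_i=A\ot K_{n'}\ot K_\ell\ot\psi_i.
\]
By \eqref{eq:B1}, the factor $K_\ell$ changes these values by $O_\prec(\ell^{1/3})$. Let $\rho=\ell^{1/3}\log^2\eps$, and let $E^\rho$ denote the $\rho$-neighborhood of a Borel set $E\subset\R^p$ in the maximum norm. We claim that, up to a negligible error,
\begin{equation}\label{eq:prok}
\P(\widetilde H\in E)\le(1+M^{-3/2})\,\P(H\in E^{2\rho}).
\end{equation}

Let $\Psi(h)=\P(h+\ell^{1/3}\zeta\in E^\rho)$, where $\zeta$ has independent coordinates with density proportional to $1/\cosh$. Up to negligible errors, $\mathbf 1_E\le\Psi\le\mathbf 1_{E^{2\rho}}$. Each partial derivative of $\Psi$ of order $m\le4$ is bounded by $C\ell^{-m/3}\Psi$.

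Put $\tau=\lfloor\ell M^{-21}\rfloor\ge\eps^{-1/4}$. Cut the deposition pieces into at most $2M^{22}$ slabs with lengths in $[\tau,2\tau]$, and make these Brownian one at a time, from right to left. At a given slab, condition on the profile $A_-$ to its left and on the Brownian LPP profiles $A_1',\dots,A_p'$ to its right, all restricted to a polynomial interval. By Lemma~\ref{lem:sparse} with $\vartheta=\ell^{-1/3}$, each $A_i'$ is $\tau$-regular and each $A_-+A_i'$ is $\tau$-sparse. Let $H_i^0=\sup(A_-+A_i')$. Write the vector of passage values as $H^0+\widetilde\xi$ or $H^0+\xi$, according to the type of the slab. By \eqref{eq:loc}, we may truncate all coordinates of $\xi$ and $\widetilde\xi$ at $\pm T$, where $T=\Lambda\tau^{1/3}$.

For any three indices and any constants $v_i$, the profile $\max_i(A_i'-v_i)$ is again regular, and its sum with $A_-$ is again sparse. The event that its passage value is at most $u$ is the intersection of the events $\{H_i^0+\xi_i\le u+v_i\}$. Apply Lemma~\ref{lem:cluster} and integrate over the differences of the $v_i$. For $m\le3$, the joint distribution functions of any $m$ coordinates of $\xi$ and of $\widetilde\xi$ differ by $O_\prec(\delta\tau^{m/3})$ in $L^1([-T,T]^m)$. Their integrals are the moments $\E\prod(T-\xi_i)$ and $\E\prod(T-\widetilde\xi_i)$. So all mixed moments of order $m\le3$ agree up to $O_\prec(\delta\tau^{m/3})$.

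We have $p(\tau/\ell)^{1/3}\le M^{-6}$ and $\delta=M^{-500}$. Taylor's formula therefore gives
\[
|\E\Psi(H^0+\widetilde\xi)-\E\Psi(H^0+\xi)|\prec(\delta M^{-6}+M^{-24})\Psi(H^0)\prec M^{-24}\,\E\Psi(H^0+\xi).
\]
Each switch thus changes the expectation of $\Psi$ by a factor $1+O_\prec(M^{-24})$ and a negligible additive error. Multiplying over the slabs proves \eqref{eq:prok}.

\step{Step 2: proof of \textup{(i)}.} Take $A=0$ on $[0,1]$ and $\psi_{1,2}(y)=\pm Rn^{-1/3}y$, and combine \eqref{eq:prok} with \eqref{eq:B1}.

\step{Step 3: proof of \textup{(ii)}.} We may assume that $J$ contains the support of $A$. Let $\widetilde X_-$ be the profile before the last $\ell$ columns of $\cK$, and put
\[
\widetilde e(y)=\sup_z\big[\widetilde X_-(z)-\ell^{-1/3}|z-y|\big].
\]
Define $X_-$ and $e$ in the same way from $K_{n'}$. Apply Step~1 to the first $n'-\ell$ columns, with $\psi_i(z)=-\ell^{-1/3}|z-y_i|$, where the $y_i$ form a grid of mesh $\ell^{2/3}$ in $2J$. There are $\prec M^{2/3}$ grid points. The vectors $\widetilde H$ and $H$ determine $\widetilde e$ and $e$ on $2J$ up to $O_\prec(\ell^{1/3})$.

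By \eqref{eq:B1}, and by \eqref{eq:mod} with $\vartheta=\eps^{-5\mu}n^{-1/3}\ll\ell^{-1/3}$, we have w.o.p.\ on $2J$
\begin{equation}\label{eq:env}
e\ge\sup A-\Lambda\eps^{-5\mu}n^{1/3},\qquad|e(y)-e(z)|\le\Lambda\ell^{1/3}+\tfrac12\ell^{-1/3}|y-z|.
\end{equation}
By \eqref{eq:prok}, $\widetilde e$ also satisfies \eqref{eq:env} w.o.p.

Let $y\in J$, and let $z$ attain the supremum in $\widetilde e(y)$ up to an error of $1$. By (i) and the first bound in \eqref{eq:env},
\[
|z-y|\prec\eps^{-5\mu}n^{1/3}\ell^{1/3}\ll n^{2/3},
\]
so $z\in2J$. We also have $\widetilde e(z)\ge\widetilde X_-(z)\ge\widetilde e(y)+\ell^{-1/3}|z-y|-1$. The second bound in \eqref{eq:env} then forces $|z-y|\prec\ell^{2/3}$. Now $(\mathrm T_\ell)$, applied to the last $\ell$ columns, gives $\widetilde X=\widetilde e+O_\prec(\ell^{1/3})$ on $J$. Likewise $X=e+O_\prec(\ell^{1/3})$.

So $\widetilde X$ and $X$ are w.o.p.\ within $\Lambda\ell^{1/3}$ of the interpolations of $\widetilde H$ and $H$. The second assertion of (ii) follows directly from \eqref{eq:prok}. The first follows from \eqref{eq:prok} and Strassen's theorem \cite{Str}, which couples $\widetilde H$ and $H$ to within $2\rho$ outside an event of probability $O(M^{-3/2})$.

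\step{Step 4: proof of \textup{(iii)}.} The upper bound follows from (i) for lengths at least $2\ell$, and from $(\mathrm T_{2\ell})$ for shorter lengths. For the lower bound, write $\tK_n(x,y)\ge\tK_\ell(x,0)+\tK_{n-\ell}(0,y)$. Bound the first term by $(\mathrm T_\ell)$, and the second by (ii) and \eqref{eq:B1}.\qed

\subsection{Proof of Theorem~\ref{thm:comp}} By Proposition~\ref{prop:base}, it suffices to show that $\cH(\nu)$ implies $\cH(\nu+\mu/2)$. Let $s,a,b$ be as in Proposition~\ref{prop:block}. By Proposition~\ref{prop:hyb}(iii), $(\mathrm T_n)$ holds for all $\eps^{-1/4}\le n\le\eps^{-\mu}s$. Let $\beta$ be the smallest nonnegative number such that $(\mathrm C_n(\eps^{-\beta}\delta))$ holds for all these $n$. It exists by the definition of $\prec$, and $\beta\le1/2$ by $(\mathrm T_n)$. We must show that $\beta=0$.

Let $s\le n\le\eps^{-\mu}s$ and fix $n$-profiles $A_0,A_0'$. We consider hybrids $\cK$ of length $n$ whose pieces have length at least $\eps^{5\mu}n$. By Proposition~\ref{prop:hyb}(i) and (ii), the positions between pieces in $A_0\ot\cK\ot A_0'$ can w.o.p.\ be restricted to $J=[-\Lambda n^{2/3},\Lambda n^{2/3}]$. The \emph{cost} of switching a piece from $\tK_m$ to $K_m$ is the distance $d$ between the two resulting passage values. For $\delta'\ge\delta$ we claim that
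\begin{equation}\label{eq:cost}
\text{if $m\ll n$ and $(\mathrm C_m(\delta'))$ holds, then the cost is $\prec\delta'm^{1/3}$.}
\end{equation}
Indeed, there are at least $n/3$ columns on one side of the piece. Condition on the profile $A'$ coming from the other side. If the long side were Brownian, then by Lemma~\ref{lem:sparse} its profile would be $m$-regular, and its sum with $A'$ would be $m$-sparse. Both properties survive a uniform error $O_\prec((n/M)^{1/3})$. So they hold for the actual profile, by Proposition~\ref{prop:hyb}(ii). Lemma~\ref{lem:cluster} now gives \eqref{eq:cost}.

Let $\omega=\eps^\kappa$ with $\kappa$ small. If $n<\omega^{-404}s$, cut $\tK_n$ into pieces with lengths in $[\omega s,2\omega s]$. By \eqref{eq:cost}, switching all of them costs $\prec\omega^{-405}\delta n^{1/3}$.

If $n\ge\omega^{-404}s$, cut $\tK_n$ as follows. The first and last pieces have lengths in $[\omega n,2\omega n]$. Between them are blocks of length $s$, each preceded by a buffer of length $m=\lceil\eps^{3\mu}s\rceil$. By \eqref{eq:cost}, switching the two end pieces costs $\prec\eps^{-\beta}\delta(\omega n)^{1/3}$. Switching all the buffers then costs $\prec\eps^{-\mu}\delta m^{1/3}\prec\delta n^{1/3}$.

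We now switch the blocks from right to left. Fix a block and a test function $f$, and let $A'=(K_{j'}\ot A_0')|_J$ be the profile to its right. For a deterministic profile $A$ put
\[
\Psi(A)=\E f(A|_J\ot\tK_s\ot A')-\E f(A|_J\ot K_s\ot A').
\]
By Lemmas~\ref{lem:sparse} and~\ref{lem:cluster}, $\sup_A|\Psi(A)|\prec\delta s^{1/3}$. The switch changes the expectation of $f$ by $\E\Psi(\widetilde X\ot K_m)$, where $\widetilde X$ is the hybrid profile entering the buffer, restricted to $J$.

Couple $\widetilde X$ with its Brownian counterpart $X$ by Proposition~\ref{prop:hyb}(ii). Since $(n/M)^{1/3}\ll\eps^{300\mu}m^{1/3}$, Lemma~\ref{lem:tv} applies to the buffer, with $\Delta=\eps^{300\mu}$ and $R\prec\eps^{-8\mu/3}$. It gives
\[
|\E\Psi(\widetilde X\ot K_m)-\E\Psi(X\ot K_m)|\prec(\eps^{3\mu}+M^{-1})\,\delta s^{1/3}\prec\delta sn^{-2/3}.
\]
In $\E\Psi(X\ot K_m)$ the block has Brownian columns on both sides. By Proposition~\ref{prop:block}, this term is $O_\prec(\omega^{-404}\delta sn^{-2/3})$. There are at most $n/s$ blocks, so together they cost $\prec\omega^{-404}\delta n^{1/3}$.

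In all cases,
\[
d(A_0\ot\tK_n\ot A_0',\,A_0\ot K_n\ot A_0')\prec\big(\eps^{-\beta+\kappa/3}+\eps^{-405\kappa}\big)\,\delta n^{1/3}.
\]
Thus $\beta\le\max\{\beta-\kappa/3,\,405\kappa\}$ for every small $\kappa>0$, which forces $\beta=0$.\qed

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}\label{sec:concl} We first check that $g$ exists. By \eqref{eq:rep}, $\E h_F(t,k)$ is nondecreasing in both variables. Take an optimal path in the time interval $(t_1,t_1+t_2]$ and the columns $k_1+1,\dots,k_1+k_2$. Its first column $j$ exceeds $k_1$ and is independent of the marks before $t_1$. Preceding it by an optimal path to $(t_1,j)$ gives
\[
\E h_F(t_1+t_2,k_1+k_2)\ge\E h_F(t_1,k_1)+\E h_F(t_2,k_2).
\]
By Fekete's lemma, the limit defining $g(x)$ exists and equals the supremum over $t$.

Now let $k=\alpha(t)$ and $\eps=\sqrt{k/t}$. Then $t^{-1/2}\le\eps\le t^{-\eta/2}$, and the denominator of $\chi_t$ is $\eps^{-1}k^{1/3}$. Take $a,b$ from Theorem~\ref{thm:comp} with $\nu=4+2/\eta$, and put
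\[
\widehat h_G(n)=\eps\big(h_G(\eps^{-2}n,n)-\eps^{-2}n\big)-(2+a)n.
\]
Consider a path that runs for time $\eps^{-2}z$ through $l$ columns and collects $\mathcal N$ marks, at least one in each column. Its \emph{score} is the sum of the kernels $\tK^{(i)}$ along it, which equals
\begin{equation}\label{eq:score}
\eps\mathcal N-(\eps^{-1}+1+b)z-(1+a-b)l.
\end{equation}
If the first column of an admissible path contains no mark, we can delete it and prolong the next one. Writing $\tK_{(j,n]}$ for the product over columns $j+1,\dots,n$, we therefore have w.o.p., for all $G\in\mathcal I$,
\begin{equation}\label{eq:squeeze}
\tK_{(0,n]}(0,0)\le\widehat h_G(n)\le\max_{0\le j<n}\big[\tK_{(j,n]}(-j,0)-(1+a-b)j\big].
\end{equation}

\step{Step 1: fluctuations.} Let $\eps^{-1/3}\le n\le\eps^{-\nu}$. By $(\mathrm T_n)$, $|\widehat h_G(n)|\prec n^{1/3}$. Moreover, only $j\prec n^{1/3}$ and positions $|y|\prec n^{2/3}$ matter on the right of \eqref{eq:squeeze}. Let $\ell=\lfloor n/M\rfloor$, so that $n^{1/3}\ll\ell^{2/3}$. By Proposition~\ref{prop:hyb}(ii) and Lemma~\ref{lem:sand}, the profile $A'(y)=\tK_{(\ell,n]}(y,0)$ is $\ell$-regular on the relevant positions. By $(\mathrm T_\ell)$, both sides of \eqref{eq:squeeze} then equal $A'(0)+O_\prec(\ell^{1/3})$. Property $(\mathrm C_n(\delta))$, for profiles supported at $0$, and (B1) now give
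\begin{equation}\label{eq:TW}
n^{-1/3}\,\widehat h_G(n)\overset{d}{\longrightarrow}\TW.
\end{equation}

\step{Step 2: the centering.} Define $\bar a$ by $g(\eps^2)=1+\eps(2+\bar a)$, so that
\[
\chi_t=k^{-1/3}\,\widehat h_G(k)+(a-\bar a)k^{2/3}.
\]
Let $n=\lceil\eps^{-3}k\rceil\le\eps^{-\nu}$. We show that $|a-\bar a|\prec n^{-2/3}$, which makes the last term $O_\prec(\eps^2)$. We have
\[
\bar a-a=\lim_{m\to\infty}\frac{\E\widehat h_F(mn)}{mn}\ge\frac{\E\widehat h_F(n)}n\ge-\Lambda n^{-2/3},
\]
where the last inequality uses Step~1 and $h_F\ge0$.

For the upper bound, tile space-time by boxes of $n$ columns and duration $\eps^{-2}n$. For each box let $\Xi$ be the positive part of the best score of a path inside it. These variables are independent and identically distributed. They satisfy $\Xi\prec n^{1/3}$ by $(\mathrm T_n)$, and each is at most the number of marks in its box. Hence
\[
\int_0^\infty\P(\Xi>u)^{1/2}\,du\prec n^{1/3}.
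\]
A geodesic for $\widehat h_F(mn)$ visits a directed sequence of at most $2m$ boxes. Apply \eqref{eq:score} to the part between its first and last marks in each box. This shows that $\widehat h_F(mn)$ is at most $4m$ plus the last passage time of the weights $\Xi$ across an $m\times m$ square. By Martin's bound \cite{Mar}, the expectation of that passage time is at most $Cm\int_0^\infty\P(\Xi>u)^{1/2}du$, with $C$ universal. Letting $m\to\infty$ gives $\bar a-a\prec n^{-2/3}$.

If $k\ge t^{1/5}$, that is, $k\ge\eps^{-1/2}$, then Steps 1 and 2 prove both parts of the theorem. If $k<\eps^{-1/2}$, then $|\bar a|\le2\delta$ gives
\[
|t\,g(k/t)-t-2\sqrt{tk}|=\eps^{-1}k|\bar a|\le2\eps^{1/6}\cdot\eps^{-1}k^{1/3},
\]
and part (i) follows from \cite[Theorem~1.1(i)]{GRSZ}. A general $\alpha$ is handled by splitting the values of $t$ between the two cases.\qed

\section{Transversal fluctuations: proof of Theorem~\ref{thm:trans}}\label{sec:transproof}

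We keep the notation of Section~\ref{sec:concl}, with $k\ge\eps^{-1/2}$.

\subsection{The upper bound} Take a geodesic, and delete its first column if that column contains no mark. This moves the path by at most one column. The path now uses columns $j+1,\dots,k$ for some $j\ge0$. Since $G\le0$, it collects at least $h_G(t,k)$ marks. By \eqref{eq:score} and \eqref{eq:squeeze}, its score is at least $\tK_k(0,0)+j/2$.

The path leaves column $i$ at position $y_i=kt_i/t-i$. Apply the upper bound in $(\mathrm T_k)$ to the parts before and after that point, and the lower bound to $\tK_k(0,0)$. We get $j\prec k^{1/3}$ and $|y_i|\prec k^{2/3}$, simultaneously for all $i$ and all geodesics. This proves (i).

\subsection{The lower bound} As in \cite{GRSZ}, we split the geodesic and obtain a contradiction from the limit laws of the two parts. Choose $\ell=\lceil k^{1-c}\rceil$, with $c\in(0,1/2)$ so small that $k^\gamma\le\ell^{2/3}$, and let $i=\lfloor vk\rfloor$.

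Suppose that a geodesic satisfies $|\pi(vt)-vk|\le k^\gamma$, and cut it at time $vt$. If one part has no mark in column $\pi(vt)$, delete that column from it and prolong the neighboring one. The scores of the two parts add up to the total score up to $O(1)$, and their ends at the cut have positions $O(\ell^{2/3})$.

Now use the lower bound in $(\mathrm T_m)$ for $m\asymp\ell$. At a loss of $O_\prec(\ell^{1/3})$, we can extend the first part to position $0$ after column $i+\ell$, and the second part backwards to position $0$ after column $i-\ell$. Hence, w.o.p.\ on this event,
\[
\widehat h_G(k)\le\widehat h_F(i+\ell)+\tK_{(i-\ell,k]}(0,0)+\Lambda\ell^{1/3}.
\]

Suppose that the probability of the event tends to one along a sequence. Divide by $k^{1/3}$ and pass to a joint subsequential limit, using Step~1 of Section~\ref{sec:concl}. We obtain variables $\chi,\chi_1,\chi_2$, each with law $\TW$, such that
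\[
\chi\le v^{1/3}\chi_1+(1-v)^{1/3}\chi_2\quad\text{almost surely.}
\]
The law $\TW$ has a finite negative mean, and $v^{1/3}+(1-v)^{1/3}>1$. Taking expectations gives a contradiction, which proves (ii).\qed

\end{document}
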